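\documentclass[a4paper,12pt]{amsart}
\title[Stable pairs on nodal K3 fibrations]{Euler characteristics of stable pair spaces on nodal K3 fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ft}{\mathfrak{t}}
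\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ree}{Re}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Step}[1]{\smallskip\noindent{\bf Step #1.} }

\begin{document}

\begin{abstract}
We compute the topological Euler characteristics of the moduli spaces of stable pairs, in all fiber classes, on every smooth 3-fold fibered in K3 surfaces with at worst nodes. The answer is an explicit infinite product. It involves the Kawai--Yoshioka numbers, sixth roots of unity, and the orders of contact of the fibration with the Noether--Lefschetz divisors, which may be arbitrary. For the trivial fibration it is the formula of Toda and Maulik--Thomas.
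\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth quasi-projective 3-fold over $\CC$ with an ample divisor $H$, and let
\[ \pi\colon X\to B \]
be a projective morphism onto a smooth curve, whose fibers are K3 surfaces with at worst nodes. We call $\pi$ a \textit{nodal K3 fibration}. Examples are the local K3 surface $S\times\CC$, all other one-parameter families of smooth polarized K3 surfaces, and Lefschetz pencils of quartics. This paper determines the Euler characteristics of the stable pair spaces of $X$ in all fiber classes.

\subsection{Main result}
Fix a fiber $S$ with $k\ge0$ nodes. Let $f\colon\wt S\to S$ be its minimal resolution, $C_1,\dots,C_k$ the exceptional curves, $\delta_j$ their classes and $\delta=\sum_j\delta_j$. The formula relates three kinds of data.

{\bf (i) Stable pair invariants:}
For $\beta$ in the divisor class group $\Cl(S)$, let $P_n(X,S,\beta)$ be the space of stable pairs $\oO_X\to F$ \cite{PT1} with $F$ supported set theoretically on $S$, $[F]=\beta$ and $\chi(F)=n$. We set
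\[ \PT^\chi(X,S)=\sum_{\beta,n}\chi(P_n(X,S,\beta))\,y^\beta z^n. \]

{\bf (ii) Orders of contact:}
Let $t$ be a local coordinate on $B$ at $\pi(S)$. After the base change $t=s^2$ and a small resolution, we get a smooth family $\wt X$ over a disc with central fiber $\wt S$. Let $\sigma(s)$ be a relative symplectic form on it. For $\beta\in\Pic(\wt S)_\QQ$ we set
\begin{align}\label{period}
\lambda_\beta(s)=\int_\beta\sigma(s),\qquad m(\beta)=\tfrac12\,\mathrm{ord}_{s=0}\lambda_\beta\in\tfrac12\ZZ_{>0}\cup\{\infty\}.
\end{align}
If $S$ is smooth, $m(\beta)$ is the order of contact of $B$ with the Noether--Lefschetz divisor of $\beta$.

{\bf (iii) Kawai--Yoshioka numbers:}
We define $c_k(h,n)$ by
\[ \sum_{h,n}c_k(h,n)z^nq^h=\frac{z}{(1-z)^2}\prod_{a\ge1}\frac{(1-q^a)^{k-20}(1+q^a)^{-k}}{(1-zq^a)^2(1-z^{-1}q^a)^2}, \]
and abbreviate $c_k(\beta^2/2+1,n)$ to $c_k(\beta,n)$. The numbers $c_0$ are those of \cite{KY}.

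\begin{thm}\label{main}
For every fiber $S$ of a nodal K3 fibration, we have
\begin{align*}
\PT^\chi(X,S)={}&\prod_{\beta,n}\left(\frac{\sqrt{1-(-1)^{\beta\cdot\delta}u^{2m(\beta)+2}}}{1-\xi^{\beta\cdot\delta}u}\right)^{c_0(\beta,n)}\\
&\cdot\prod_{\beta\perp\delta_1,\dots,\delta_k,\ n}\left(\frac{1-u^{m(\beta)+1}}{1+u^{m(\beta)+1}}\right)^{c_k(\beta,n)/2}.
\end{align*}
Here $\beta\in\Pic(\wt S)$ satisfies $H\cdot\beta>0$, $n\in\ZZ$, $u=y^{f_*\beta}z^n$, $u^\infty=0$, and $\xi$ is a primitive sixth root of unity. In particular, if $S$ is smooth then
\begin{align}\label{smooth}
\PT^\chi(X,S)=\prod_{\beta>0,\ n}\left(1+y^\beta z^n+\cdots+(y^\beta z^n)^{m(\beta)}\right)^{c_0(\beta,n)}.
\end{align}
\end{thm}

There is no hypothesis on the curve class, the Picard lattice, the number of nodes or the orders $m(\beta)$. The 3-fold $X$ need not be compact or Calabi--Yau. Integrating over $B$ gives the global answer.

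\begin{cor}\label{global}
Summing over $\beta\in H_2(X,\ZZ)$ with $\pi_*\beta=0$, we have
\[ \sum_{\beta,n}\chi(P_n(X,\beta))y^\beta z^n=\exp\int_{b\in B}\log\PT^\chi(X,X_b)\,d\chi, \]
where the series of Theorem~\ref{main} are pushed forward to $H_2(X,\ZZ)$.
\end{cor}

\subsection{Motivation and Background}
For $X=S\times\CC$, Toda \cite[Theorem~1.1]{T1} wrote the stable pair series in terms of invariants counting semistable sheaves, and conjectured the closed form
\begin{align}\label{MT}
\PT^\chi(S\times\CC)=\prod_{\beta>0,\ n}(1-y^\beta z^n)^{-c_0(\beta,n)}.
\end{align}
Maulik--Thomas \cite[Theorem~6.3]{MT} proved (\ref{MT}), using the Katz--Klemm--Vafa formula of \cite{PT2}. It is the case $k=0$, $m\equiv\infty$ of Theorem~\ref{main}, and we use it as an input. Gholampour--Sheshmani--Toda \cite{GST} extended Toda's theorem to the virtual invariants of projective Calabi--Yau K3 fibrations with integral fibers, leaving the sheaf counting invariants unevaluated. For later refinements of the virtual theory, see \cite{KKP,Th,OP,DHKSV}.

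The virtual invariants of a K3 fibration are deformation invariant, and see the orders $m(\beta)$ only through the Noether--Lefschetz numbers \cite{MP,PT2}. Topological Euler characteristics are not deformation invariant. The comparison between the two in \cite{MT} uses the $\CC^*$-action on $S\times\CC$, which a general fibration lacks. As far as we know, the Euler characteristics for non-trivial fibrations and arbitrary classes have not been computed before, even for smooth fibers. Roots of unity like $\xi$ are known to occur for Hilbert schemes of points on singular surfaces \cite{T3,GNS,Na}.

\subsection{Outline of the proof of Theorem~\ref{main}}
\mbox{}

\Step{1} We prove a version of Toda's wall-crossing formula for the neighborhood of one fiber (Theorem~\ref{thm:wc}). It comes from a single Hall algebra identity, in the spirit of \cite{Br3} and of the filtrations in \cite[Section~7]{T1}.

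\Step{2} We describe the semistable sheaves with given stable factors as modules over an explicit algebra (Theorem~\ref{thm:alg}). For smooth fibers it is a preprojective algebra deformed by the periods, of the kind found in \cite{CKV,CBEG}. Each node adds a term to the potential like that of Kontsevich's matrix Airy function \cite{Ko}.

\Step{3} We count these modules (Theorem~\ref{thm:loc}). By A'Campo's theorem, the Euler characteristic of a critical locus is the Lefschetz number of the monodromy on vanishing cycles. We evaluate it with the results of \cite{MR,DM} and the method of attaching legs of \cite{HLRV}. Our potentials are not quasi-homogeneous, so a local argument takes the place of the deformed dimensional reduction of \cite{DP}.

\Step{4} The count is linear in certain Kac polynomials which do not depend on $X$. We evaluate their sums by comparison with $\wt S\times\CC$.

\subsection{Plan of the paper}
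Sections~\ref{sec:inv} and \ref{sec:quiver} introduce the invariants and the quivers. Section~\ref{sec:proof} proves the main theorem, and Section~\ref{sec:disc} comments on it. The longer proofs are collected in Sections~\ref{sec:wc}--\ref{sec:van}.

\subsection{Notation and Convention}
We write $\Coh_S(X)$ for the category of sheaves supported set theoretically on $S$, and $\langle\,\cdot\,\rangle_{\rm ex}$ for extension closure. Unqualified stability means Gieseker stability for $H$. The double of a quiver $Q$ is $\overline Q$. Path algebras are completed, ideals and spans of commutators are closed, and modules are finite dimensional and nilpotent. We put $|\alpha|=\sum\alpha_i$, and write $a_Q(\alpha)$ for the value at $1$ of the Kac polynomial \cite{Kac}. Direct images of constructible complexes are derived.

\section{Counting invariants}\label{sec:inv}
Shrinking $B$, we assume that $\oO_X(S)$ and $K_X$ are trivial. A sheaf $F\in\Coh_S(X)$ has a class
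\[ \cl(F)=(r,\beta,n)\in\ZZ\oplus\Cl(S)\oplus\ZZ. \]
It is additive, and for a sheaf on $S$ it is given by the rank, the first Chern class and $\chi(F)=n+2r$. We call $d(F)=H\cdot\beta$ the degree of $F$. The Euler pairing vanishes on $\Coh_S(X)$.

\subsection{Hall algebras}
We use the motivic Hall algebra \cite{Br2}, with subobjects written on the left. Call a full subcategory $\cC$ \textit{admissible} if it is closed under extensions and direct summands, its objects of each class form a constructible substack of finite type, and each class is a sum of classes of non-zero objects in only finitely many ways. We need three standard facts.

{\bf (H1)} For admissible $\cC$, the element $(\LL-1)\log1_\cC$ is \textit{regular}: it is a combination of classes of varieties, with coefficients having no pole at $\LL=1$. This is Joyce's no-poles theorem \cite{Jo}, in the form of \cite{BR,BCR}. We let $J_\cC(v)\in\QQ$ be the Euler characteristic of its part of class $v$. It can be computed fiberwise along any constructible map from the stack of objects to a variety.

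{\bf (H2)} At $\LL=1$, the Euler characteristic is a Poisson homomorphism on regular elements \cite[Section~5]{Br2}. The bracket on the target is given by the Euler pairing, and the proof uses only the identity
\[ \chi(E,F)=\hom(E,F)-\mathrm{ext}^1(E,F)+\mathrm{ext}^1(F,E)-\hom(F,E). \]
For admissible subcategories of $\Coh_S(X)$ all brackets integrate to zero. So the Baker--Campbell--Hausdorff formula gives
\begin{align}\label{add}
1_\cC=1_{\cC_1}*\cdots*1_{\cC_l}\quad\Longrightarrow\quad J_\cC=J_{\cC_1}+\cdots+J_{\cC_l}.
\end{align}

{\bf (H3)} Suppose an admissible $\cC\subset\Coh_S(X)$ is the category of modules over a quiver algebra $A$, graded by dimension vectors. Let $\Hilb_\alpha(A)$ parametrize modules $V=\bigoplus V_i$ of dimension $\alpha$, together with one vector in each $V_i$, such that these vectors generate $V$. Taking the submodule generated by arbitrary vectors gives $\sum\LL^{|\alpha|}1_{\cC,\alpha}=[\Hilb(A)]*1_\cC$. Hence, by (H1) and (H2),
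\begin{align}\label{framed}
\log\sum_\alpha\chi(\Hilb_\alpha(A))x^\alpha=\sum_\alpha|\alpha|J_\cC(\alpha)x^\alpha.
\end{align}

\subsection{Wall-crossing formula}
\begin{defi}
We set $J_S(v)=J_\cC(v)$, where $\cC\subset\Coh_S(X)$ consists of the semistable sheaves with the reduced Hilbert polynomial of $v$.
\end{defi}

\begin{thm}\label{thm:wc}
We have
\[ \log\PT^\chi(X,S)=\sum_{H\cdot\beta>0,\ n\in\ZZ}\ \sum_{r\ge0}(n+2r)J_S(r,\beta,n)\,y^\beta z^n, \]
and each inner sum is finite.
\end{thm}
We prove this in Subsection~\ref{sub:hall}.

\section{Quivers associated to semistable sheaves}\label{sec:quiver}
\subsection{Periods}
For $\beta\in\Pic(\wt S)$, let
\[ \overline\beta=\beta+\tfrac12\sum_j(\beta\cdot\delta_j)\delta_j \]
be its projection orthogonal to the $\delta_j$. By the Picard--Lefschetz formula, $\lambda_{\overline\beta}$ is even in $s$ and $\lambda_{\delta_j}$ is odd. Near a node, $\pi$ is a non-degenerate quadratic form in three variables, so $\lambda_{\delta_j}$ has a simple zero. Thus $\lambda_{\overline\beta}$ and $u_j=\lambda_{\delta_j}^2/4$ are power series in $t$ without constant term, and $u_j'(0)\ne0$. We define $\ell_\beta(u)=\sum_{e\ge1}\ell_{\beta,e}u^e$ by
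\begin{align}\label{ell}
\ell_\beta(u)=\log\frac{\sqrt{1-(-1)^{\beta\cdot\delta}u^{2m(\beta)+2}}}{1-\xi^{\beta\cdot\delta}u}
+\frac{(\sqrt{-1})^{\beta\cdot\delta}}{2}\log\frac{1-u^{m(\overline\beta)+1}}{1+u^{m(\overline\beta)+1}}.
\end{align}
If $\beta=\overline\beta$, this is $\log(1+u+\cdots+u^{m(\beta)})$.

\subsection{Lifting stable sheaves}\label{sub:lift}
Let $E_i$, $i\in I$, be distinct stable sheaves of positive dimension in $\Coh_S(X)$, with the same reduced Hilbert polynomial. They are $\oO_S$-modules. Put $\cC=\langle E_i\rangle_{\rm ex}$. Let $X'$ be the base change of $X$ by $t=s^2$, let $\cC'$ be the extension closure of the $E_i$ on $X'$, and write $f$ also for $\wt X\to X'$.

Recall from \cite{Br1,VdB} the noetherian heart $\Per$ of perverse coherent sheaves of perversity $0$. Its sheaves are those with $R^1f_*=0$. The functor $\mathbf Rf_*\colon\Per\to\Coh(X')$ is exact and has a fully faithful left adjoint. It is the Serre quotient by $\nN=\langle\oO_{C_j}(-1)\rangle_{\rm ex}$. For $F\in\Per$, the sheaf $R^1f_*\mathcal H^{-1}(F)$ is a zero dimensional subsheaf of $\mathbf Rf_*F$, and it vanishes only if $\mathcal H^{-1}(F)=0$.

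Hence the preimage $\wt\cC\subset\Per$ of $\cC'$ consists of sheaves and has finite length. Its simple objects are the $\oO_{C_j}(-1)$ for $j\in J=\{1,\dots,k\}$, and one lift $\wt E_i$ of each $E_i$. The lift is a sheaf on $\wt S$ with $\mathbf Rf_*\wt E_i=E_i$ and with no non-zero morphism to or from $\nN$. These conditions involve only $\wt S$. So the same sheaves are the simple objects if we replace $\wt X\to X'$ by $\wt S\times\CC\to S\times\CC$.

Let $Q$ be a quiver on $I\sqcup J$ whose double is the Ext-quiver of these simple objects on $\wt S$, and let $Q_I$ be its full subquiver on $I$. Put $\beta_i=c_1(\wt E_i)$. There are $\beta_i\cdot\delta_j$ edges between $i$ and $j$, and no edges inside $J$. For $(\alpha,\gamma)\in\ZZ^I\times\ZZ^J$ we put
\[ \beta(\alpha,\gamma)=\sum_i\alpha_i\beta_i+\sum_j\gamma_j\delta_j. \]

\subsection{The local algebra and its invariants}
For an $I$-graded space $V$ and $j\in J$, let $U_j=\bigoplus_iV_i^{\oplus\beta_i\cdot\delta_j}$. For $N_j\in\End(U_j)$, let $N_j^{\rm diag}\in\bigoplus_i\End(V_i)$ be the sum of its diagonal blocks.

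\begin{thm}\label{thm:alg}
The category $\cC$ is the category of modules over the $\CC[\![t]\!]$-algebra $A$ generated by $\overline Q_I$ and the blocks of the $N_j$, with relations
\[ N_j^2=u_j(t),\qquad \sum_{a\in Q_I}[a,a^*]+\sum_{j\in J}N_j^{\rm diag}=\sum_{i\in I}\lambda_{\overline\beta_i}(t)e_i. \]
Here the $e_i$ are the vertex idempotents.
\end{thm}

\begin{thm}\label{thm:loc}
For $\alpha\neq0$ we have
\[ J_\cC(\alpha)=\sum_{e\alpha'=\alpha}\frac1e\sum_\gamma a_Q(\alpha',\gamma)\,\ell_{\beta(\alpha',\gamma),e}. \]
If $S$ is smooth, this holds for any sheaves $E_i$ on $S$ with $\End(\bigoplus E_i)=\CC^I$.
\end{thm}
These theorems are proved in Sections~\ref{sec:nc} and \ref{sec:van} respectively.

\section{Product formula}\label{sec:proof}
\subsection{Comparison with the trivial fibration}
Let $\wt v=(r,\beta,n)$ be a class on $\wt S$ with $r\ge0$ and $H\cdot\beta>0$. Let $M_S(f_*\wt v)$ be the space of polystable sheaves on $S$ of class $f_*\wt v=(r,f_*\beta,n)$. A point $\bigoplus E_i^{\oplus\alpha_i}$ of it determines a quiver $Q$, and a unique $\gamma\in\ZZ^J$ with $\beta(\alpha,\gamma)=\beta$. The number $a_Q(\alpha,\gamma)$ vanishes unless $0\le\gamma_j\le\dim U_j$. It depends only on $\alpha$ and the classes of the $\wt E_i$, so it is a constructible function.

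\begin{defi}
We set $\displaystyle\Omega(\wt v)=\int_{M_S(f_*\wt v)}a_Q(\alpha,\gamma)\,d\chi$.
\end{defi}

We compute $J_S(v)$ fiberwise over $M_S(v)$. The fiber over $\bigoplus E_i^{\oplus\alpha_i}$ contributes $J_\cC(\alpha)$, so Theorem~\ref{thm:loc} gives
\begin{align}\label{JS}
J_S(v)=\sum_{e\ge1}\ \sum_{\wt v=(r,\beta,n),\ ef_*\wt v=v}\frac1e\,\Omega(\wt v)\,\ell_{\beta,e}.
\end{align}

Next let $\aA$ be the category of $F\in\Coh_{\wt S}(\wt S\times\CC)$ such that $R^1f_*F=0$, and $f_*F$ is zero or semistable with the reduced Hilbert polynomial of $f_*\wt v$. Let $J_{\wt S}$ denote the sheaf counting invariants of the fiber $\wt S\subset\wt S\times\CC$. These are Toda's invariants. They do not depend on the polarization, and are invariant under Hodge isometries \cite[Section~4]{T1}.

\begin{prop}\label{prop:comp}
The category $\aA$ is admissible, and $J_\aA(\wt v)=J_{\wt S}(\wt v)$.
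\end{prop}
We prove this in Subsection~\ref{sub:comp}.

\begin{cor}\label{cor:KY}
If $H\cdot\beta>0$, then $\sum_{r\ge0}(n+2r)\Omega(r,\beta,n)=c_0(\beta,n)$.
\end{cor}
\begin{proof}
We compute $J_\aA(\wt v)$ fiberwise over $M_S(f_*\wt v)$. On each fiber we apply Theorem~\ref{thm:loc} to $\wt S\times\CC$ and the collection $\{\wt E_i,\oO_{C_j}(-1)\}$. All periods vanish, so the coefficients $\ell_{\beta,e}$ are $1/e$, and
\begin{align}\label{mc}
J_{\wt S}(\wt v)=\sum_{e|\wt v}\frac{1}{e^2}\,\Omega(\wt v/e).
\end{align}
Now apply Theorem~\ref{thm:wc} to $\wt S\times\CC$, with a polarization which is positive on $\beta$. By $\CC^*$-localization, its left side is the logarithm of (\ref{MT}). A class of positive degree which is not effective has square less than $-2$, so $c_0$ vanishes on it. Comparing coefficients, we get
\[ \sum_{e|(\beta,n)}\frac1e\,c_0(\beta/e,n/e)=\sum_{e|(\beta,n)}\frac1e\sum_{r\ge0}(n/e+2r)\,\Omega(r,\beta/e,n/e). \]
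The claim follows by induction on the divisibility of $(\beta,n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Theorem~\ref{thm:wc}, formula (\ref{JS}) and Corollary~\ref{cor:KY},
\begin{align*}
\log\PT^\chi(X,S)&=\sum_{r,\beta,n}(n+2r)\,\Omega(r,\beta,n)\,\ell_\beta(y^{f_*\beta}z^n)\\
&=\sum_{\beta,n}c_0(\beta,n)\,\ell_\beta(y^{f_*\beta}z^n).
\end{align*}
The first term of (\ref{ell}) gives the first product of the theorem. We sum the second term over a coset of $\bigoplus\ZZ\delta_j$, on which $\overline\beta$ and $f_*\beta$ are constant. If some $\beta\cdot\delta_j$ is odd, the reflection in $\delta_j$ shows that the sum is zero. Otherwise $\overline\beta$ lies in the coset, and
\[ \sum_\beta(\sqrt{-1})^{\beta\cdot\delta}c_0(\beta,n)=\sum_{l\in\ZZ^k}(-1)^{\sum l_j}c_0\Bigl(\overline\beta^2/2+1-\sum l_j^2,\,n\Bigr)=c_k(\overline\beta,n), \]
because $\sum_l(-1)^lq^{l^2}=\prod_a(1-q^a)/(1+q^a)$. This gives the second product. \qed

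\subsection{Proof of Corollary~\ref{global}}
A stable pair in a fiber class is a disjoint union of stable pairs supported on distinct fibers. The coefficients of $\PT^\chi(X,X_b)$ are constructible functions of $b$. Working to a fixed order, stratify $B$ so that they are constant on each stratum $B'$. The space of $l$ ordered distinct points of $B'$ has Euler characteristic $l!\binom{\chi(B')}{l}$. So $B'$ contributes the factor $\PT^\chi(X,X_b)^{\chi(B')}$. \qed

\section{Discussion of the formula}\label{sec:disc}
\subsection{Rational curves}
For a $(-2)$-class we have $c_0(\beta,n)=\max(n,0)$. A $(-2)$-curve on a smooth fiber with $m(\beta)=1$ has normal bundle $\oO(-1)^{\oplus2}$ in $X$. It contributes the conifold series $\prod(1+y^\beta z^n)^n$.

A smooth rational curve through exactly one node has the same normal bundle. It has two lifts of square $-2$, with $\beta\cdot\delta=\pm1$ and $m(\beta)=1/2$. Together they give the factor
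\[ \frac{1+u^3}{(1-\xi u)(1-\xi^{-1}u)}=1+u, \]
which is again the conifold value.

\subsection{Multiple cover formula}
Let $S$ be smooth, $v=(r,\beta,n)$ with $H\cdot\beta>0$, and $m=m(\beta)$. Then (\ref{JS}) reads
\[ J_S(v)=\sum_{e|v}\frac{\Omega(v/e)}{e^2}-(m+1)\sum_{e|v,\ (m+1)|e}\frac{\Omega(v/e)}{e^2}, \]
where the second sum is absent if $m=\infty$. By (\ref{mc}), the first sum is the invariant of $S\times\CC$. So the second sum is the exact correction to Toda's multiple cover formula \cite[Conjecture~1.3]{T1}, \cite{MT} for a non-trivial fibration.

\subsection{Worse singularities}
We do not treat fibers with other rational double points. Section~\ref{sec:van} needs an explicit potential for the local algebra, and we have constructed one only for nodes.

\section{Results on wall-crossing}\label{sec:wc}
\subsection{A bounded torsion class}
\begin{lem}\label{bog}
Let $F\in\Coh_S(X)$ be pure of dimension two, with invariants $r,d,n$. If its Harder--Narasimhan slopes are all positive, or all non-positive, then $n\le d^2/2$. In the first case also $n+r\le d^2/2+d$.
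\end{lem}
\begin{proof}
Suppose $F$ is $\mu$-stable. Then $F'=f^*F/\text{torsion}$ is a simple sheaf on $\wt S$ with $\chi(F')\ge\chi(F)$. The inequality $\chi(F',F')\le2$ and the Hodge index theorem give
\begin{align}\label{mukai}
2r(n+r)\le c_1(F')^2+2\le d^2+2.
\end{align}
So $n+r\le d^2/2+1$. In general, add this over the $\mu$-stable factors.
\end{proof}

Let $\tT\subset\Coh_S(X)$ consist of the sheaves with no quotient of positive rank and degree $\le0$. Degrees are non-negative on $\tT$, and vanish only on zero dimensional sheaves. We fix $d_0>0$ and work modulo classes of degree $>d_0$. Take $N\ge d_0$ such that $\chi(\oO_Z)+Nd(\oO_Z)\ge0$ for all subschemes $Z$ of dimension $\le1$ and degree $\le d_0$. For $a\ge0$ put
\[ \theta_a=n+Nd-ar. \]
Let $\uU_a$ (resp.\ $\uU_a^+$) consist of the $F\in\tT$ all of whose non-zero quotients of degree $\le d_0$ have $\theta_a\ge0$ (resp.\ $\theta_a>0$). These categories are closed under quotients and extensions, so they are torsion classes. Put $\uU=\uU_0$.

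Let $F\in\tT$ and $K\subset F$ with $d(F/K)\le d_0$, and let $K'$ be the maximal subsheaf of $K$ in $\tT$. Then $K/K'$ has non-positive slopes and degree $\ge-d_0$. Lemma~\ref{bog} gives $\theta_a(K/K')\le0$, that is,
\begin{align}\label{key}
\theta_a(F/K)\ge\theta_a(F/K').
\end{align}

\begin{lem}\label{lem:U}
The category $\uU$ is admissible in degrees $\le d_0$. Let $v=(r,\beta,n)$ have degree $0<d\le d_0$. Then $J_\uU(v)=0$ if $r>\max(0,d_0^2/2+d_0-n)$, and $J_\uU(v)=J_S(v)$ if $N$ is large enough.
\end{lem}
\begin{proof}
Let $F\in\uU$ have fixed $d\le d_0$ and $n$, and let $F_1$ be its maximal subsheaf of dimension $\le1$. Since $n(F/F_1)\ge-Nd_0$, Lemma~\ref{bog} bounds the rank of $F$ and the Hilbert polynomials of the slope factors of $F/F_1$. Then $\chi(F_1)$ is bounded, and subsheaves of $F_1$ have $\chi\le n+Nd_0$. So $F$ lies in a bounded family.

A subsheaf $F'\subset F$ in $\tT$ has $0\le d(F')\le d$ and $\chi(F')\le h^0(F)$. Those with $\theta_a$ bounded below therefore lie in finitely many Quot schemes. With (\ref{key}), this shows that all categories in this proof are constructible. Decompositions are finite because $n\ge-Nd$ on $\uU$.

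If $r=0$, only sheaves of dimension $\le1$ are involved. Those in $\uU$ are the ones with all Harder--Narasimhan slopes $\ge-N$, and we conclude by (\ref{add}).

Let $r>0$. We may assume $\theta_0(v)\ge0$, and choose $a\geq0$ with $\theta_a(v)=0$. The inclusions $\uU_a^+\subset\uU_a\subset\uU$ give
\[ 1_\uU=1_{\uU_a^+}*1_\sS*1_{\uU\cap\uU_a^\perp},\qquad\sS=\uU_a\cap(\uU_a^+)^\perp. \]
For $F\in\tT$ of degree $\le d_0$, the function $\theta_a$ attains its maximum on the subsheaves of $F$ in $\tT$. By (\ref{key}), each maximizer lies in $\uU_a$, and one of least degree lies in $\uU_a^+$. Hence $\theta_a$ is positive on non-zero objects of the first factor and negative on those of the third, so $J_\uU(v)=J_\sS(v)$. It also follows that $F\in\tT$ of class $v$ lies in $\sS$ if and only if
\begin{align}\label{sub}
rn'-r'n+N(rd'-r'd)\le0
\end{align}
for all subsheaves $F'\in\tT$, with invariants $r',d',n'$.

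Let $F\in\sS$ have class $v$. Taking $F'=F_1$ gives $n(F/F_1)\ge n$, and Lemma~\ref{bog} yields the bound on $r$.

Now let $N>r(d_0^2/2+|n|)$. The last slope factor of $F/F_1$ has $\theta_a\ge0$, and its invariant $n$ is at most $d_0^2/2$. So its slope is at least $d/r$. Also (\ref{sub}) excludes zero dimensional subsheaves. Thus $F$ is pure and $\mu$-semistable, and by (\ref{sub}) it is semistable. Conversely a semistable $F$ satisfies (\ref{sub}), by Lemma~\ref{bog} when $F'$ has smaller slope. Equality holds exactly when $F'$ has the same reduced Hilbert polynomial as $F$. So $J_\sS(v)$ and $J_S(v)$ are defined by the same stacks of filtrations.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wc}}\label{sub:hall}
Compactify $\pi$ to a fibration of a smooth projective 3-fold $\overline X$. We work in the heart $\langle\tT^\perp,\tT[-1]\rangle_{\rm ex}$ of $D^b(\overline X)$. Let $\mathbf O$ be the stack of the line bundles $\oO(lS)$, $l\in\ZZ$. Let $\mathbf I$ be the stack of the sheaves $I_Z(lS)$, with $Z$ supported on $S$ and $\dim Z\le1$. We claim that
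\begin{align}\label{hall}
1_{\uU[-1]}*\mathbf O=\mathbf I*1_{\uU[-1]}.
\end{align}
For $F\in\tT$ we have $\Ext^1(F,\oO(lS))=H^2(F)^\vee=0$. So on each side of (\ref{hall}) the filtration of an object is unique, and it suffices to compare the sets of objects.

An object on the left is a complex $E=(\oO(lS)\to F)$ with $F\in\uU$. Its kernel has the form $I_Z(l'S)$ and its cokernel lies in $\uU$, so $E$ appears on the right.

Conversely, suppose $\mathcal H^0(E)=I_Z(l'S)$ and $G=\mathcal H^1(E)\in\uU$. The obstruction to extending $I_Z(l'S)\subset\oO(lS)$ to $E$ lies in $\Ext^2(G,\oO(lS))$. It vanishes for $l\gg0$, since a power of $t$ kills $G$. Take the least $l\ge l'$ for which an extension exists. Its cone is a sheaf $F$, with
\[ 0\to\oO(lS)/I_Z(l'S)\to F\to G\to0. \]
If $F\notin\tT$, it has a pure $\mu$-stable quotient of slope $\le0$. This quotient receives a non-zero map from $\oO(lS)/I_Z(l'S)$, so it is $\oO_S$ and $l>l'$. Then $E\to\oO(lS)$ factors through $\oO((l-1)S)$, a contradiction. Hence $F\in\tT$.

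A quotient of $F$ of degree $\le d_0$ is filtered by a quotient of $G$, copies of $\oO_S$, and a sheaf $\oO_{Z'}$ of dimension $\le1$ and degree $\le d_0$. Each has $\theta_0\ge0$. Thus $F\in\uU$, which proves (\ref{hall}).

By (\ref{hall}), $\mathbf I=\exp(\mathrm{ad}\log1_{\uU[-1]})(\mathbf O)$. Serre duality gives the identity in (H2) whenever one of the two objects is supported on $S$. So each bracket with a class $v$ integrates to a factor $\chi(v)=n+2r$. Recording $r$ by a variable $x$, we get
\[ \sum_{l\in\ZZ}x^l\cdot\mathrm{DT}^\chi=\sum_{l\in\ZZ}x^l\cdot\exp\sum_v(n+2r)J_\uU(v)x^ry^\beta z^n, \]
where $\mathrm{DT}^\chi$ is the series of Euler characteristics of the spaces of subschemes $Z$. We take the coefficient of $x^0$.

The DT/PT wall-crossing \cite{T2,ST}, which respects the condition of being supported on $S$, says that $\PT^\chi(X,S)$ is $\mathrm{DT}^\chi$ divided by its part of degree zero. So the coefficient of $y^\beta z^n$ in $\log\PT^\chi(X,S)$ is $\sum_r(n+2r)J_\uU(r,\beta,n)$. By Lemma~\ref{lem:U} the range of $r$ is bounded independently of $N$, and we may let $N\to\infty$. \qed

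\subsection{Proof of Proposition~\ref{prop:comp}}\label{sub:comp}
Let $\nN_{\le b}$ be the extension closure of the $\oO_{C_j}(b')$ with $b'\le b$. Then $f_*F=0$ means $F\in\nN_{\le-1}$. Also $(\{R^1f_*=0\},\nN_{\le-2})$ is a torsion pair \cite{VdB}. Let $H_\epsilon=H+\epsilon H'$, with $H'$ ample on $\wt S$ and $0<\epsilon\ll1$.

{\bf The case $r>0$.}
Let $\gG$ consist of the sheaves $F$ such that $f_*F$ is zero, or is pure of dimension two and $\mu$-semistable of slope $H\cdot\beta/r$. Its pure two dimensional members form the category $\gG'$ of $\mu_H$-semistable sheaves of that slope, and $1_\gG=1_{\nN_{\le-1}}*1_{\gG'}$.

A $\mu_H$-stable sheaf of class $(r',\beta',n')$ is simple, so $2r'(n'+r')\le\beta'^2+2$. Moreover $n\le0$ on $\nN_{\le-1}$. By the Hodge index theorem, $\wt v$ therefore has finitely many decompositions in $\gG$.

Since $H^2>0$, only finitely many walls for the classes in these decompositions cross the segment from $H$ to $H+H'$ \cite[Section~4.C]{HL}. So for these classes, $H_\epsilon$-semistability is semistability for the lexicographic order on $(\mu_H,\mu_{H'},\chi/r)$. Harder--Narasimhan filtrations for this order write $1_{\gG'}$ as a product of stacks of $H_\epsilon$-semistable sheaves. Thus $\gG$ is admissible, and $J_\gG(\wt v)=J_{\wt S}(\wt v)$ by (\ref{add}).

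On the other hand $1_\gG=1_{\gG\cap\Per}*1_{\nN_{\le-2}}$. Let $p$ be the reduced Hilbert polynomial of $f_*\wt v$, and consider two nested torsion classes in $\Per$. The larger consists of the $F$ such that all Harder--Narasimhan factors of $\mathbf Rf_*F$ are $\ge p$. For the smaller, we require that they are $>p$ and that $\Hom(F,\nN)=0$. These give $1_{\gG\cap\Per}=1_>*1_\aA*1_<$, where the non-zero objects of the outer factors have reduced Hilbert polynomial $>p$ and $<p$ respectively. So $\aA$ is admissible and $J_\gG(\wt v)=J_\aA(\wt v)$.

{\bf The case $r=0$.}
Tensoring by $H$ preserves both invariants, so we assume $\mu=n/(H\cdot\beta)>0$. Put $\theta(F)=\chi(F)-\mu H\cdot[F]$ for sheaves of dimension $\le1$. Then $F\in\aA$ if and only if $\theta(F)=0$ and $\theta\le0$ on its subsheaves. Indeed, $\chi(F')\le\chi(f_*F')$ gives one direction. For the other, $F$ has no quotient in $\nN_{\le-2}$, and for $E\subset f_*F$ the image of $f^*E$ has the same degree as $E$ and $\chi\ge\chi(E)$. Since $\beta$ has finitely many effective summands, $\aA$ is admissible.

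We have $1_\aA=1_{\aA'}*1_\nN$, where $\aA'$ is defined by $\Hom(F,\nN)=0$. Consider sheaves whose curve class is an effective summand of $\beta$. For $F\in\aA'$, subsheaves have $H_\epsilon$-slope $\le\mu$. Quotients have $H_\epsilon$-slope $\ge\mu-O(\epsilon)$, because the non-zero ones contracted by $f$ have $\chi\ge1$. By discreteness, the $H_\epsilon$-Harder--Narasimhan factors of $F$ have $\theta=0$ and positive $H$-degree. Conversely, again by discreteness, every $H_\epsilon$-semistable sheaf with these two properties lies in $\aA'$. We conclude by (\ref{add}). \qed

\section{Results on non-commutative deformations}\label{sec:nc}
\subsection{Smooth families}
Put $R=\CC[\![s]\!]$.

\begin{prop}\label{prop:nc}
Let $\wt X$ be a smooth family of K3 surfaces over a disc with coordinate $s$, with projective central fiber $\wt S$. Let $E_i$ be sheaves on $\wt S$ with $\End(\bigoplus E_i)=\prod_i\CC$, and let $\overline Q$ be their Ext-quiver on $\wt S$. Then $\langle E_i\rangle_{\rm ex}\subset\Coh(\wt X)$ is $R$-linearly equivalent to the category of modules over
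\[ \wt A=R\overline Q\Big/\Bigl(\sum_{a\in Q}[a,a^*]-\lambda\Bigr),\qquad\lambda=\sum_i\lambda_{c_1(E_i)}(s)e_i. \]
\end{prop}
\begin{proof}
The extension closure is the category of modules over the base $\wt A$ of the versal multi-pointed non-commutative deformation of the $E_i$ on $\wt X$ \cite{Kaw}. The function $s$ defines a central element of $\wt A$, so $\wt A$ is also versal for deformations relative to $R$. The tangent and obstruction spaces of the relative problem are $\Ext^1$ and $\Ext^2$ on $\wt S$. The group $\Ext^2(E_i,E_{i'})$ is zero for $i\ne i'$, and the trace identifies it with $H^2(\oO_{\wt S})$ for $i=i'$.

Let $\fm$ be the radical of $\Lambda=R\overline Q$. It follows that $\wt A=\Lambda/\fa$, with $\fa$ generated by one element $\rho\in\bigoplus e_i\Lambda e_i$. This element represents the obstruction to lifting the versal family to $\Lambda/\fa'$, where $\fa'=\fm\fa+\fa\fm$. Modulo $s$ and $\fm^3$ it is dual to the Serre pairing on $\Ext^1$, so we may take it to be $\sum[a,a^*]$ there.

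\Step{1} \textit{We may assume $\rho+\lambda\in[\Lambda,\Lambda]$.}

This is a non-commutative form of the Mukai--Artamkin theorem that the trace of an obstruction is the obstruction of the determinant. Let $\Lambda_1=\Lambda/(\fa'+\fm^l)$ and $\Lambda_0=\Lambda/(\fa+\fm^l)$. Choose a finite locally free resolution $(P_i,d)$ of each $E_i$, with $(1,0)$-connections $\nabla$ on its terms. Let $\varphi(s)$ be a Kodaira--Spencer form of $\wt X$, and put $D_0=\overline\partial+d+\iota_\varphi\nabla$.

The family over $\Lambda_0$ is given by an operator $D_0+\kappa$ of square zero. Here $\kappa$ is a Dolbeault form of total degree one, with values in the endomorphisms of $\bigoplus P_i$ and coefficients in the radical of $\Lambda_0$. Lift $\kappa$ to $\Lambda_1$. The obstruction is then represented by
\[ (D_0+\kappa)^2=D_0^2+[D_0,\kappa]+\kappa^2. \]
Take the supertrace, with coefficients in $\Lambda_1/[\Lambda_1,\Lambda_1]$. The last term gives zero, and the middle one is exact in the Dolbeault complex of $\oO_{\wt X}$. The first is the curvature of the operators induced on the $\det P_i$. Its class is a constant multiple of the image of $\sum c_1(E_i)e_i$ under $H^2(\wt S,\ZZ)\to H^2(\oO_{\wt X})$, and pairing with $\sigma(s)$ identifies this image with $\lambda$.

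We absorb the non-zero constant by rescaling $\rho$ and the $a^*$. Letting $l\to\infty$, we get $\rho+\lambda\in[\Lambda,\Lambda]+\fa'$. Changing $\rho$ by an element of $\fa'$ affects neither $\fa$ nor the leading term of $\rho$.

\Step{2} \textit{Removing the higher terms.}

Every commutator of paths is a sum of commutators with arrows. So
\[ \rho+\lambda=\sum_{a\in Q}[a,a^*]+\sum_{a\in\overline Q}[a,h_a], \]
where $h_a\in\fm^l$ is a sum of paths of positive length opposite to $a$, and $l=2$. The substitution $a\mapsto a+h_{a^*}$, $a^*\mapsto a^*-h_a$ gives an expression of the same form with $l$ replaced by $2l-1$. These substitutions fix $\lambda$, and their composition converges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}
Let $A_1$ be the complete basic $\CC[\![t]\!]$-algebra whose module category is $\cC$. An object of $\cC'$ is an object of $\cC$ with a square root of $t$, so the algebra of $\cC'$ is $A_1\otimes R$. Since $\cC'=\wt\cC/\nN$, Proposition~\ref{prop:nc} gives
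\[ A_1\otimes R\cong e_I\wt Ae_I,\qquad e_I=\sum_{i\in I}e_i. \]

Orient the edges $b$ at $j\in J$ towards $j$. The relation at $j$ is $\sum bb^*=\lambda_{\delta_j}e_j$. So $e_I\wt Ae_I$ is generated by $\overline Q_I$ and the entries of the matrices $M_j=(b^*b')_{b,b'}$. Its relations are $M_j^2=\lambda_{\delta_j}M_j$ and
\[ \sum_{a\in Q_I}[a,a^*]-\sum_jM_j^{\rm diag}=\sum_i\lambda_{\beta_i}e_i. \]
In terms of $N_j=\lambda_{\delta_j}/2-M_j$, these are the relations of $A$. Hence $A_1\otimes R\cong A\otimes R$.

This algebra now carries two involutions $\iota_1,\iota$ sending $s$ to $-s$, with fixed algebras $A_1$ and $A$. Both are the identity modulo $s$. So $g=\iota_1\iota$ is a pro-unipotent automorphism, and $\iota g\iota=g^{-1}$. The automorphism $\exp(\frac12\log g)$ conjugates $\iota$ to $\iota_1$. Therefore $A\cong A_1$. \qed

\section{Results on vanishing cycles}\label{sec:van}
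This section proves Theorem~\ref{thm:loc}. Only the presentation of $A$ is used, so the last sentence of that theorem follows from Proposition~\ref{prop:nc}.

For a holomorphic function $g$ and a constructible complex $K$, put
\[ \Phi_g(K)=\mathbf R\Gamma_{\Ree g\ge0}(K)|_{g=0}. \]
Rotating the half plane defines the monodromy $T$. For a germ $g$ on a manifold, $\Phi_g$ denotes the stalk of $\Phi_g(\QQ)$. A'Campo's theorem \cite{AC1} says that the supertrace $\str(T|\Phi_g)$ is $1$ if $dg$ vanishes at the base point, and $0$ otherwise. For a graded space $\Phi$ with an automorphism $T$, and $\varepsilon=\pm1$, put
\[ L^\varepsilon(\Phi;u)=\sum_{e\ge1}\varepsilon^{e+1}\str(T^e|\Phi)\frac{u^e}{e}. \]
By the Thom--Sebastiani theorem, $L^\varepsilon(\Phi_g)=L^{-\varepsilon}(\Phi_{g+z^2})$ for a new variable $z$.

\subsection{The potential}
Choose $c\in\CC$ different from all the derivatives $\lambda_{\overline\beta_i}'(0)$ in $t$. Define germs $P_i$ and $P_j$ vanishing at $0$ by
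\[ P_i'\bigl(ct-\lambda_{\overline\beta_i}(t)\bigr)=t\quad(i\in I),\qquad u_j\bigl(P_j'(n)\bigr)=n^2\quad(j\in J). \]
For $j\in J$, the germ $P_j$ is odd and has order three.

Put $U_i=V_i$ for $i\in I$. Consider the symmetric quiver $Q^\dagger$ whose representations consist of a representation $V$ of $\overline Q_I$, an element $\tau\in\mathfrak g=\bigoplus\End(V_i)$, and $N_j\in\End(U_j)$ for all $j\in I\sqcup J$. Put
\begin{gather*}
\nu=\sum_{a\in Q_I}[a,a^*]+\sum_{j\in I\sqcup J}N_j^{\rm diag},\\
W=\Tr(\tau\nu)-\frac c2\Tr\tau^2-\sum_{j\in I\sqcup J}\Tr P_j(N_j).
\end{gather*}
The equation $dW=0$ says that $\tau$ commutes with $\overline Q_I$, that $\tau|_{U_j}=P_j'(N_j)$, and that $\nu=c\tau$. So the nilpotent critical points are the $A$-modules, with $t$ acting by $\tau$.

Let $M_\alpha$ be the space of semisimple representations of $Q^\dagger$ of dimension $\alpha$. Let $\IC_\alpha$ be its intersection complex, normalized to be $\QQ$ generically, if simple representations exist, and zero otherwise. Put $w_j=\dim U_j$ and $|w|=\sum_{j\in J}w_j$. The Euler form of $Q^\dagger$ satisfies
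\[ \varepsilon_\alpha:=(-1)^{\langle\alpha,\alpha\rangle}=(-1)^{|\alpha|+|w|}. \]

\begin{lem}\label{lem:AC}
We have
\[ \log\sum_\alpha\chi(\Hilb_\alpha(A))x^\alpha=\sum_{\alpha\ne0}|\alpha|\,L^{\varepsilon_\alpha}\bigl(\Phi_W(\IC_\alpha)_0;x^\alpha\bigr). \]
\end{lem}
\begin{proof}
The framed moduli space of $Q^\dagger$ is smooth and has a projective morphism $p_\alpha$ to $M_\alpha$. The space $\Hilb_\alpha(A)$ is the set of critical points of $W$ in $p_\alpha^{-1}(0)$. By A'Campo's theorem, its Euler characteristic is $\str(T|\Phi_W(p_{\alpha*}\QQ)_0)$. By \cite[Section~4]{MR} (see also \cite{DM}), in the Grothendieck group we have
\[ \sum_\alpha p_{\alpha*}\QQ[-\langle\alpha,\alpha\rangle]=\Sym\Bigl(\sum_{\alpha\ne0}\IC_\alpha[-\langle\alpha,\alpha\rangle]\otimes H^*(\mathbb P^{|\alpha|-1})\Bigr). \]
Here $\Sym$ is formed with the direct sum map and Koszul signs. Since $W$ is additive, $\Phi_W(\,\cdot\,)_0$ commutes with $\Sym$, compatibly with $T$ \cite{Ma}. Take the supertrace of $T$ and replace $x^\alpha$ by $\varepsilon_\alpha x^\alpha$.
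\end{proof}

\subsection{Reduction to eigenvalues}
Fix $\alpha\ne0$. With products over $j\in I\sqcup J$, let $\ft=\prod\CC^{w_j}$ have coordinates $n_{j,b}$, and let $\fS=\prod\fS_{w_j}=\fS_I\times\fS_J$. Define a germ on $\CC\times\ft$ by
\[ F(t,n)=-\frac c2|\alpha|t^2+\sum_{j,b}\bigl(tn_{j,b}-P_j(n_{j,b})\bigr). \]
For $0\le\gamma_j\le w_j$, put $\fS_\gamma=\prod_{j\in J}\fS_{\gamma_j}\times\fS_{w_j-\gamma_j}$.

\begin{prop}\label{prop:eig}
There is a representation $\Xi$ of $\fS$, in even degrees and with trivial monodromy, such that
\[ \Phi_W(\IC_\alpha)_0\cong(\Xi\otimes\Phi_F)^\fS,\qquad\dim(\Xi\otimes\sgn)^{\fS_I\times\fS_\gamma}=a_Q(\alpha,\gamma). \]
\end{prop}
\begin{proof}
\Step{1} \textit{A smooth model.}

Let $Y$ parametrize a representation of $\overline Q_I$ on $V$, the matrices $N_j$, and a complete $N_j$-stable flag in each $U_j$, for $j\in I\sqcup J$. The ordered eigenvalues give a smooth map $n\colon Y\to\ft$. Its fibers are symplectic, and $\nu$ is a moment map for $G=\prod\mathrm{GL}(V_i)/\CC^*$.

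Give generic parabolic weights to the steps of the flags. They define a GIT stability condition on $Y\times\mathfrak g$. The degree of a subrepresentation is the sum of the weights of the steps where its induced flags jump. A non-zero proper subrepresentation uses a non-empty proper subset of the steps, so semistable points are stable. Hence
\[ \wt M=(Y\times\mathfrak g)^{\rm st}/G \]
is smooth, with a projective morphism $\varpi$ to $M_\alpha$. Simple representations are stable for all flags. By the decomposition theorem, $\IC_\alpha$ is a direct summand of $\varpi_*\QQ$.

Write $\tau=t+\tau'$ with $t$ scalar and $\Tr\tau'=0$. Then
\[ W=W'+F(t,n),\qquad W'=\Tr(\tau'\nu)-\frac c2\Tr\tau'^2. \]
Both terms are functions near $0\in M_\alpha$, and $F$ factors through the eigenvalue map $q\colon M_\alpha\to\CC\times\ft/\fS$.

Consider a critical point of $W'$ on a fiber of the smooth map $(t,n)\colon\wt M\to\CC\times\ft$. As $\nu$ is a moment map, $\tau'$ is an endomorphism of this stable point, so $\tau'=0$. Varying $\tau'$ then shows that the traceless part $\nu'$ of $\nu$ is zero. So the relative critical locus is $\CC\times\zZ$, where
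\[ \zZ=\{y\in Y\text{ stable}:\nu'(y)=0\}/G. \]
The group $G$ acts freely at such $y$, so $(n,\nu')$ is a submersion there. Thus $\zZ\to\ft$ is smooth. Moreover, near any point of $\varpi^{-1}(0)$, the functions $(t,n)$ extend to coordinates in which $W'$ is either another coordinate, or a hyperbolic quadratic form in other coordinates.

The normal bundle of $\CC\times\zZ$ has the maximal isotropic subbundle $\tau'=0$. So $\Phi_{W'}(\QQ_{\wt M})=\QQ_{\CC\times\zZ}[-2\dim G]$, with trivial monodromy. The complex $\kK=\Phi_{W'}(\IC_\alpha)$ is a summand of its direct image under $\varpi$.

\Step{2} \textit{We have $\Phi_W(\IC_\alpha)_0\cong\Phi_F(\kK)_0$.}

For a complex $K$ on $M_\alpha$ there are natural maps
\[ \Phi_W(K)_0\longleftarrow\mathbf R\Gamma_{\Ree W'\ge0,\ \Ree F\ge0}(K)_0\longrightarrow\Phi_F(\Phi_{W'}K)_0. \]
They commute with proper direct images and with the simultaneous rotation of $W'$ and $F$. For $\QQ_{\wt M}$, the corresponding maps are isomorphisms at every point of $\varpi^{-1}(0)$. This is the Thom--Sebastiani theorem and the K\"unneth formula, in the coordinates of Step~1. So they are isomorphisms for $\varpi_*\QQ$, and hence for its summand $\IC_\alpha$.

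\Step{3} \textit{Pushing forward to the eigenvalues.}

Let $\CC^*$ act with weight one on $\overline Q_I$ and weight two on the $N_j$. Then $\zZ$ is semiprojective, with core $\zZ\cap\varpi^{-1}(0)$, and the smooth map $\zZ\to\ft$ is equivariant. The symplectic cut compactifies this family by a relatively smooth orbifold divisor (cf.\ \cite[Section~1]{HRV}). So $n_*\QQ$ is the constant complex with fiber $H^*(\zZ)$, which is also the cohomology of the core.

It follows that the restriction map $\Phi_F(q_*K)_0\to\Phi_F(K)_0$ is an isomorphism for $K=\varpi_*\QQ_{\CC\times\zZ}$, both sides being $H^*(\zZ)\otimes\Phi_F$. Hence it is one for the summand $\kK$.

Let $h\colon\CC\times\ft\to\CC\times\ft/\fS$ be the quotient map, and put $\Xi=H^*(\zZ)[-2\dim G]$. Then $q_*\kK$ is a summand of $\Xi\otimes h_*\QQ$. This is a sum of shifted intersection complexes with full support, so $q_*\kK$ is determined by its restriction to generic $n$.

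For generic $n$, every point of $\zZ_n$ is a simple representation, as one sees by taking the trace of $\nu$ on a subrepresentation. Near such points $\varpi$ is an \'etale $\fS$-cover, and $\kK$ is the invariant part of the direct image. This defines the action of $\fS$ on $\Xi$, and gives $q_*\kK=(\Xi\otimes h_*\QQ)^\fS$. The first assertion follows.

\Step{4} \textit{Kac polynomials.}

We use the following result of \cite[Sections~1 and 2]{HLRV}. Take a quiver, possibly with loops, and a dimension vector $\mathbf v$. Reduce the representation space of the double at a generic regular semisimple orbit of trace zero. The resulting variety has only even cohomology, on which $\prod\fS_{v_i}$ acts by monodromy. For a multipartition $\boldsymbol\mu$ of $\mathbf v$, the sign-isotypic part under the Young subgroup $\fS_{\boldsymbol\mu}$ has dimension equal to a Kac polynomial at $1$. It is that of the quiver obtained by attaching at each vertex $i$ a leg with dimensions $v_i-\mu^i_1$, $v_i-\mu^i_1-\mu^i_2,\dots$.

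Apply this to $Q$, with dimension $\alpha_i$ at $i\in I$ and $w_j$ at $j\in J$. For generic eigenvalues the moment map at $j$ is invertible. So the edges at $j$ give an isomorphism $\mathbf b\colon U_j\to\CC^{w_j}$. Dividing by $\mathrm{GL}_{w_j}$ leaves the matrix $N_j=-\mathbf b^*\mathbf b$, in a fixed regular semisimple orbit. The variety is therefore $\zZ_n$ for a generic $n$ of trace zero, compatibly with $\fS$.

For the subgroup $\fS_I\times\fS_\gamma$, the leg at $j$ is one vertex of dimension $\gamma_j$. Reflection at $j$ changes $w_j$ to $\gamma_j$. Reflection at the leg then changes its dimension to $0$. Kac polynomials are invariant under reflections \cite{Kac}, so we obtain $a_Q(\alpha,\gamma)$.
\end{proof}

\subsection{A monodromy zeta function}
Let $w\ge0$, and choose $j(1),\dots,j(w)\in J$. Write $P_b=P_{j(b)}$. For a germ $\lambda(t)$ with $\lambda(0)=0$, put
\[ F_w=-\int_0^t\lambda\,dt+\sum_{b=1}^w\bigl(tn_b-P_b(n_b)\bigr). \]
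For $\eta\in\{\pm1\}^w$, let $m_\eta$ be half the order in $s$ of $\lambda(s^2)-\frac12\sum_b\eta_b\lambda_{\delta_{j(b)}}(s)$.

\begin{lem}\label{lem:zeta}
Let $w\ge1$ and $\varepsilon=(-1)^w$. Then
\[ \exp L^\varepsilon(\Phi_{F_w};u)=\prod_{\eta}\frac{\sqrt{1-\varepsilon u^{2m_\eta+2}}}{1-\xi^{\sum\eta_b}u}. \]
\end{lem}
\begin{proof}
Let $\zeta(y)=\exp(-\sum\Lambda_ey^e/e)$, where $\Lambda_e$ is the Lefschetz number of $T^e$ on the Milnor fiber. The left side is $(\zeta(\varepsilon u)/(1-\varepsilon u))^\varepsilon$.

Give $t$ weight two and the $n_b$ weight one. The leading form of $F_w$ is $F^0=\sum(tn_b-a_bn_b^3)$, with all $a_b\ne0$. We perform the weighted blow-up. By proper base change, $\zeta$ is the multiplicative Euler integral of the local zeta functions over the exceptional divisor $\mathbb P=\mathbb P(2,1,\dots,1)$, as in \cite{AC2}. There are three kinds of points.

(a) Points with $F^0\ne0$ contribute $1-y^3$. They form the free quotient of $\{F^0=1\}$ by the cube roots of unity. Project $\{F^0=1\}$ to the $t$-line. The fibers are affine cubics which are smooth at infinity. Each has Euler characteristic $1-\varepsilon2^w$, plus $\varepsilon$ for each of its nodes. In total there are three nodes for each pair $\pm\eta$ with $m_\eta=1/2$. So the exponent of $1-y^3$ is
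\[ (1-\varepsilon2^w)/3+\varepsilon\cdot\#\{\pm\eta:m_\eta=1/2\}. \]

(b) At points with $F^0=0$ and $dF^0\ne0$, the function is $s^3z_1$ in suitable coordinates, taken modulo $\pm1$ at the orbifold point. A circle acts on the Milnor fiber without fixed points, commuting with the monodromy. The contribution is $1$.

(c) The critical points of $F^0$ in $\mathbb P$ correspond to the pairs $\pm\eta$ with $m_\eta>1/2$. Use the chart $t=s^2$, $n=sn'$. For fixed $s$, the critical point in $n$ is $n_b=\eta_b\lambda_{\delta_{j(b)}}/2$. The derivative in $t$ of the critical value is $\sum n_b-\lambda$, so this value has order $M=2m_\eta+2$ in $s$. By the Morse lemma with a parameter, the function becomes
\[ s^3(z_1^2+\cdots+z_w^2)+s^M. \]
If $M=\infty$, the contribution is $1$ as in (b). Otherwise the monodromy multiplies $s$ by a primitive $M$-th root of unity, and its $M$-th power acts on $z$ by $(-1)^{M+1}$. Project the Milnor fiber to $s\in\CC^*$. Its fibers are $M$ cones, and smooth quadrics of Euler characteristic $1-\varepsilon$. So it has Euler characteristic $\varepsilon M$, and it has $M$ points with $z=0$. Thus the only non-zero Lefschetz numbers are $\Lambda_{Ml}=M\varepsilon^{1+(M+1)l}$, and the contribution is $(1-\varepsilon(\varepsilon y)^M)^\varepsilon$.

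For $M=3$ the last expression is $(1-y^3)^\varepsilon$, which matches (a). Therefore
\[ \exp L^\varepsilon=(1-\varepsilon u)^{-\varepsilon}(1-\varepsilon u^3)^{(\varepsilon-2^w)/3}\prod_{\pm\eta}(1-\varepsilon u^{2m_\eta+2}). \]
Finally, the $2^w$ numbers $\varepsilon\xi^{\sum\eta_b}$ are cube roots of unity. They are permuted by conjugation, and their sum is $\varepsilon(\xi+\xi^{-1})^w=\varepsilon$. Hence
\[ \prod_\eta(1-\xi^{\sum\eta_b}u)=(1-\varepsilon u)^\varepsilon(1-\varepsilon u^3)^{(2^w-\varepsilon)/3}.\qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loc}}
By (\ref{framed}), Lemma~\ref{lem:AC} and Proposition~\ref{prop:eig}, we must show that
\[ L^{\varepsilon_\alpha}\bigl((\Xi\otimes\Phi_F)^\fS;u\bigr)=\sum_\gamma a_Q(\alpha,\gamma)\,\ell_{\beta(\alpha,\gamma)}(u). \]
For $i\in I$, the function $tn-P_i(n)$ is Morse in $n$, with critical value $ct^2/2-\int_0^t\lambda_{\overline\beta_i}dt$. So $F$ is the sum of $F_{|w|}$, for $\lambda=\sum\alpha_i\lambda_{\overline\beta_i}$, and $|\alpha|$ squares. The group $\fS_I$ permutes the squares, and acts on their vanishing cycle by the sign.

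Put $\varepsilon=(-1)^{|w|}$. It now suffices to prove, for $\Theta=(\Xi\otimes\sgn)^{\fS_I}$, that
\begin{align}\label{last}
L^\varepsilon\bigl((\Theta\otimes\sgn\otimes\Phi_{F_{|w|}})^{\fS_J};u\bigr)=\sum_\gamma\dim\Theta^{\fS_\gamma}\cdot\ell_{\beta(\alpha,\gamma)}(u).
\end{align}
We prove this for every representation $\Theta$ of $\fS_J$. Both sides are additive, so we may assume that $\Theta$ is induced from the sign character of a Young subgroup $\fS_{\boldsymbol\mu}$. The left side is then $L^\varepsilon$ of the vanishing cycles of $F_{|w|}$ on the smooth space $\CC\times\CC^{|w|}/\fS_{\boldsymbol\mu}$.

If $\boldsymbol\mu$ has a part of size at least three, then $F_{|w|}$ has a non-zero linear term in the third elementary symmetric function of that part. Also $\Theta^{\fS_\gamma}=0$ for all $\gamma$. So both sides vanish.

For a part of size two, put $p=n_1+n_2$ and $p'=n_1n_2$. Since $P_j=an^3+\cdots$ is odd,
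\[ tp-P_j(n_1)-P_j(n_2)=p\,(t+3ap'+\cdots). \]
The second factor can replace $p'$ as a coordinate. So this part splits off a hyperbolic plane, and does not change $L^\varepsilon$.

We are left with $F_{w'}$, where $w'\equiv|w|\bmod2$ is the number of parts of size one. On the right side of (\ref{last}), Mackey's formula gives one term $\ell_\beta$ for each $\eta\in\{\pm1\}^{w'}$. Its class satisfies $\beta\cdot\delta_j=\sum_{j(b)=j}\eta_b$ and $\lambda_{\overline\beta}=\lambda$, and therefore $m(\beta)=m_\eta$.

If $w'\ge1$, the second terms of (\ref{ell}) cancel, and (\ref{last}) is Lemma~\ref{lem:zeta}. If $w'=0$, then $F_0$ is a function of $t$ of order $m(\beta)+1$, and both sides equal $\log(1+u+\cdots+u^{m(\beta)})$. \qed

\end{document}
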